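\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\sS}{\mathscr S}\newcommand{\sD}{\mathscr D}
\newcommand{\CC}{\mathbb C}\newcommand{\RR}{\mathbb R}\newcommand{\FF}{\mathbb F}
\newcommand{\Cl}{\CC l}
\newcommand{\KK}{\operatorname{KK}}\newcommand{\KR}{\operatorname{KR}}
\newcommand{\KKR}{\operatorname{KKR}}
\newcommand{\spin}{\operatorname{Spin}}\newcommand{\pin}{\operatorname{Pin}}
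\newcommand{\Hom}{\operatorname{Hom}}\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\id}{\mathrm{id}}\newcommand{\ev}{\mathrm{ev}}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\To}{\longrightarrow}

\title[A direct proof of the Thom isomorphism]
{A direct proof of the Thom isomorphism in groupoid twisted $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Moutuou's Thom isomorphism in the twisted $\KR$-theory of locally compact
groupoids with involution, using only the ordinary Kasparov product. One harmonic
oscillator represents both products of the Dirac and Bott cycles, and
$O(n)$-invariance carries the computation over to reduced crossed products. Neither
equivariant $\KK$-theory nor Bott periodicity is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Thom isomorphism in twisted $K$-theory goes back to Donovan and
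Karoubi~\cite{DK,Karoubi}, and was extended to bundle gerbes by Carey and
Wang~\cite{CW}. Moutuou~\cite{M} established it for a locally compact groupoid
$\cG\rightrightarrows X$ with involution. If $\pi:V\To X$ is a ``real'' Euclidean
vector bundle of type $p-q$ over $\cG$ and $\cA$ is a ``real'' graded Dixmier--Douady
bundle, his theorem reads
\[
\KR^\ast_{\pi^\ast\cA}((\pi^\ast\cG)^\bullet)\cong\KR^\ast_{\cA+\Cl(V)}(\cG^\bullet),
\]
and the right-hand side is $\KR^{\ast-p+q}_\cA(\cG^\bullet)$ when $V$ is $\KR$-oriented.

The shortest route to such a statement known to us has three stages. It begins with
Kasparov's $O(n)$-equivariant Bott periodicity~\cite[\S5]{K80}. This is usually proved
by computing one Kasparov product and deducing the other by Atiyah's rotation
trick~\cite{Atiyah}; see~\cite{Browne,Takata}, and~\cite{Datta} for a recent
homotopy-theoretic treatment. The equivalence is then pulled back along the frame
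bundle to Le Gall's groupoid-equivariant $\KK$-theory~\cite{LeGall}. Finally one applies
the descent morphism. This route is taken in~\cite[Appendix A]{CRW}, and also
in~\cite{M}, which first extends Le Gall's theory to actions by Morita equivalences and
obtains the oriented case from the cohomological description of the Brauer group.

In this article we replace these stages by one computation, resting on two
observations. First, the bounded transform of the Bott--Dirac operator
\[
Q=C+D=\sum_j(c_jv_j+d_j\partial_j)\qquad\text{on }L^2(\RR^n;\Lambda^\ast\CC^n)
\]
represents \emph{both} products of the Dirac and Bott cycles. The two positivity
conditions are Fourier transforms of each other. The only further homotopy needed is
$f(w+tv)$, $0\le t\le1$, which leaves the operator fixed and takes the place of the
rotation trick. Second, every operator involved is exactly $O(n)$-invariant, so it acts
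pointwise on sections over $\cG$, and the relations that characterise a Kasparov product
persist there. Hence no equivariant $\KK$-group has to be constructed, for a groupoid or
even for $O(n)$. From $\KK$-theory we quote only the ordinary product and Morita
invariance; from analysis, the Hermite basis and Rellich's lemma.

The ingredients are classical, and our contribution is their arrangement. The two cycles
are Kasparov's~\cite[\S5]{K80}, \cite[\S2]{K16}, and the use of $Q$ for one of the
products is standard~\cite{HKT,Takata}. The resolvent integral is due to Baaj and
Julg~\cite{BJ}, and its use in recognising products to Kucerovsky~\cite{Kuc}. The change
of variables $v+w$ is akin to Kasparov's local Bott element~\cite[\S4]{K88} and to the
use of Takai duality in~\cite{FS}. Our functor $J$ is Le Gall's pull-back followed by
descent, restricted to invariant cycles. The spinor bimodule of the last section is as
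in Plymen~\cite{Plymen}.

Section~2 fixes conventions. In Section~3 we pass from invariant cycles to crossed
products. Section~4 contains the analysis, and the two products are computed in
Section~5. The Thom isomorphism (Theorem~\ref{thm:Thom}) is deduced in Section~6.

\section{Preliminaries and conventions}

2.1. Algebras and Hilbert modules are separable and ``real'' graded in the sense
of~\cite{K80}; tensor products and commutators are graded. For a Euclidean space $U$,
the complex Clifford algebra $\Cl(U)$ is generated by odd elements $v\in U$ with
$v^\ast=-v$ and $v^2=-|v|^2$. An isometric involution of $U$ extends to a ``real''
structure on $\Cl(U)$. We write $\Cl_{p,q}=\Cl(\RR^{p,q})$, where $\RR^{p,q}$ is
$\RR^p\times\RR^q$ with the involution $1\oplus(-1)$. For $m\ge0$ put
$\KR_m(B)=\KKR(\CC,B\hot\Cl_{m,0})$ and $\KR_{-m}(B)=\KKR(\CC,B\hot\Cl_{0,m})$. Since
$\Cl_{1,1}$ is the endomorphism algebra of $\Lambda^\ast\CC$, Morita invariance gives
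\begin{equation}\label{eq:shift}
\KR_m(\Cl_{p,q}\hot B)\cong\KR_{m+p-q}(B).
\end{equation}

\medskip
2.2. A \emph{cycle} from $B$ to $B'$ is a triple $(E,\varphi,F)$, where $E$ is a Hilbert
$B'$-module, $\varphi:B\To\cL(E)$ is a non-degenerate homomorphism, and $F$ is an odd
``real'' self-adjoint operator such that $[F,\varphi(b)]$ and $(1-F^2)\varphi(b)$ are
compact for all $b$. Let $\gamma_i=(E_i,\varphi_i,F_i)$, $i=1,2$, be composable cycles,
let $E=E_1\hot_{\varphi_2}E_2$, and put $T_\xi\eta=\xi\hot\eta$. We call a cycle
$\gamma=(E,\varphi,F)$ with $\varphi=\varphi_1\hot1$ a \emph{product} of $\gamma_1$ and
$\gamma_2$ if
\begin{itemize}
\item[(C)] $FT_\xi-(-1)^{|\xi|}T_\xi F_2$ is compact for all homogeneous $\xi\in E_1$;
\item[(P)] $N\varphi(b)$ is compact for all $b$, where $N$ is the negative part of the
self-adjoint operator $[F_1\hot1,F]$.
\end{itemize}
It suffices to check these conditions on sets of $\xi$ and $b$ with dense span. They say
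that $F$ is an $F_2$-connection, and they imply
$\varphi(b)[F_1\hot1,F]\varphi(b)^\ast\ge0$ modulo compacts. By the Connes--Skandalis
criterion, $[\gamma]$ is then the Kasparov product of $[\gamma_1]$ and $[\gamma_2]$ in
$\KKR$ (\cite[Appendix A]{CS}, \cite[\S2]{K88}; see also~\cite{Schroder}). This product
is associative and functorial, and $(B,\id,0)$ represents its unit $1_B$.

\medskip
2.3. Throughout, $\cG\rightrightarrows X$ is a locally compact, Hausdorff,
second-countable groupoid with an involution $g\mapsto\bar g$ and a ``real'' Haar system
$(\lambda^x)$. A \emph{bundle} is a continuous bundle of graded Banach spaces over $X$,
with a continuous $\cG$-action and a compatible conjugate-linear involution. For a bundle
$\cB$ of $C^\ast$-algebras, $C_c(\cG;r^\ast\cB)$ has the operations
\begin{gather*}
(f*f')(g)=\int f(h)\;h\cdot f'(h^{-1}g)\,d\lambda^{r(g)}(h),\\
f^\ast(g)=g\cdot f(g^{-1})^\ast,\qquad \bar f(g)=\overline{f(\bar g)}.
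\end{gather*}
Its completion $\cB\rtimes_r\cG$ is taken for the supremum, over $x\in X$, of the norm of
the operator on $L^2(\cG^x)\otimes\cB_x$ with kernel
\begin{equation}\label{eq:kernel}
(h,k)\longmapsto h\cdot f(h^{-1}k).
\end{equation}
Uniform convergence with supports in a fixed compact set implies convergence in this
norm. For a bundle $\cE$ of Hilbert $\cB$-modules, let $\cE\rtimes_r\cG$ be the closure of
$C_c(\cG;r^\ast\cE)$ in $\cK(\cE\oplus\cB)\rtimes_r\cG$. The following facts are well
known (cf.~\cite{LeGall}, \cite[\S7]{MacDonald}); we include the argument.

\begin{lem}\label{lem:crossed}
The space $\cE\rtimes_r\cG$ is a Hilbert $\cB\rtimes_r\cG$-module, with the following
properties.
\begin{itemize}
\item[(a)] A bounded, $\ast$-strongly continuous, invariant family of operators
$T_x\in\cL(\cE_x)$ acts pointwise on $\cE\rtimes_r\cG$. A continuous equivariant
non-degenerate representation $\varphi$ of a bundle $\cB'$ on $\cE$ induces, by
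convolution, a non-degenerate representation of $\cB'\rtimes_r\cG$.
\item[(b)] $\cK(\cE\rtimes_r\cG)=\cK(\cE)\rtimes_r\cG$, acting by convolution. If the
fibres of $\cE$ are full, so is $\cE\rtimes_r\cG$.
\item[(c)] For $\varphi$ as in \textup{(a)} and a bundle $\cE'$ of Hilbert
$\cB'$-modules, convolution is a unitary
$(\cE'\rtimes_r\cG)\hot_\varphi(\cE\rtimes_r\cG)\To(\cE'\hot_\varphi\cE)\rtimes_r\cG$.
\end{itemize}
\end{lem}

\begin{proof}
By~\eqref{eq:kernel}, the diagonal corners of $\cK(\cE\oplus\cB)\rtimes_r\cG$ are
$\cK(\cE)\rtimes_r\cG$ and $\cB\rtimes_r\cG$. Moreover, the kernel of $Tf$ is $T_x$ times
that of $f$, and the kernel of $\varphi\circ f$ is the image under $\varphi_x$ of that of
$f$. So the actions in (a) are bounded. The map in (c) preserves inner products by
Fubini's theorem.

What remains are instances of one statement: if a continuous equivariant product
$\cE_1\times_X\cE_2\To\cE_3$ has dense span in every fibre, then convolutions span a
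dense subspace of $\cE_3\rtimes_r\cG$. By a partition of unity, it is enough to
approximate the section $g\mapsto\xi(r(g))\eta(g)$ for $\xi\in C_c(X;\cE_1)$ and
$\eta\in C_c(\cG;r^\ast\cE_2)$. Choose $e\ge0$ in $C_c(\cG)$ with $\int e\,d\lambda^x=1$
for all $x\in\operatorname{supp}\xi$. As the support of $e$ shrinks to
$\operatorname{supp}\xi$, the convolutions $(e\,(\xi\circ r))*\eta$ tend to this section
uniformly, with supports in a fixed compact set.
\end{proof}

2.4. Fix a ``real'' graded Dixmier--Douady bundle $\cA$ over $\cG$~\cite{MBr}. We use
only that it is a bundle of $C^\ast$-algebras as in 2.3. By definition
$\KR^{-m}_\cA(\cG^\bullet)=\KR_m(\cA\rtimes_r\cG)$, and the sum of two twistings is their
tensor product over $X$.

Fix also a \emph{``real'' Euclidean vector bundle} $\pi:V\To X$ of type $p-q$, and put
$n=p+q$. Thus $\cG$ acts on $V$ by linear isometries, $V$ has a compatible fibrewise
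linear isometric involution $\tau$ covering that of $X$, and $V$ is locally isomorphic to
$X\times\RR^{p,q}$. We write $\pi^\ast\cG\rightrightarrows V$ for the transformation
groupoid $\{(v,g)\mid\pi(v)=r(g)\}$.

\begin{rem}
The proof in~\cite{M} works with $C_0(V;\pi^\ast\cA)\rtimes_r\cG$, which is the algebra of
this transformation groupoid. The sign in $v^2=-|v|^2$ is not spelled out there. It is
forced by the two formulas of the theorem, as the case of $V=\RR^{1,0}$ over a point
shows.
\end{rem}

\section{Invariant cycles and crossed products}

Let $W=\RR^n$, and give $W$ and $O(n)$ the \emph{trivial} involutions. The frame bundle
$\FF(V)$ consists of the linear isometries $u:W\To V_x$. It carries a left action of
$\cG$, a right action of $O(n)$, and the involution $\bar u=\tau\circ u$. Let $M$ be a
$C^\ast$-algebra or a Hilbert module with a continuous $O(n)$-action that commutes with
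the grading and the involution. We put
\[
M^\sharp=(\FF(V)\times_{O(n)}M)\hot_X\cA,\qquad J(M)=M^\sharp\rtimes_r\cG,
\]
with $\overline{[u,z]}=[\bar u,\bar z]$ on the associated bundle.

\begin{df}
A cycle $\gamma=(E,\varphi,F)$ between $O(n)$-algebras is \emph{invariant} if $E$ is an
$O(n)$-equivariant module, $\varphi$ is equivariant, and $F$ commutes with $O(n)$.
\end{df}

An operator $S$ commuting with $O(n)$ acts on $E^\sharp$ by
$[u,z]\hot a\mapsto[u,Sz]\hot a$. Lemma~\ref{lem:crossed}(a) turns it into an operator
$J(S)$ on $J(E)$, and $S\mapsto J(S)$ is a $\ast$-homomorphism. Likewise $\varphi$ gives
$J(\varphi)$. We set $J(\gamma)=(J(E),J(\varphi),J(F))$.

\begin{pro}\label{pro:J}
Let $\gamma,\gamma_1,\gamma_2$ be invariant cycles.
\begin{itemize}
\item[(a)] $J(\gamma)$ is a cycle.
\item[(b)] If $\gamma$ is a product of $\gamma_1$ and $\gamma_2$, then $J(\gamma)$ is a
product of $J(\gamma_1)$ and $J(\gamma_2)$.
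\item[(c)] If $\gamma_1$ and $\gamma_2$ are the ends of an invariant cycle from $B$ to
$B'[0,1]$, then $[J(\gamma_1)]=[J(\gamma_2)]$.
\end{itemize}
\end{pro}

\begin{proof}
Take a section $u$ of $\FF(V)$ over an open set $U$, and a homogeneous
$a\in C_c(r^{-1}(U);r^\ast\cA)$. For $z\in M$ put $z_{u,a}(g)=[u(r(g)),z]\hot a(g)$. As
$z$, $u$ and $a$ vary, these sections span a dense subspace of $J(M)$. For an operator
$T$, let $\langle T\rangle$ denote convolution by $T_{u,a}$. Then
$J(\varphi)(b_{u,a})=\langle\varphi(b)\rangle$. Under the identification
$J(E_1)\hot J(E_2)=J(E)$ of Lemma~\ref{lem:crossed}(c), we also have
$T_{\xi_{u,a}}=\langle T_\xi\rangle$ and $J(F_1)\hot1=J(F_1\hot1)$.

If $S$ is homogeneous and invariant, its action on $E^\sharp$ commutes with that of
$\cG$, so
\[
J(S)\langle T\rangle=\langle ST\rangle,\qquad
\langle T\rangle J(S)=(-1)^{|a||S|}\langle TS\rangle .
\]
For homogeneous $b$ and $\xi$ this gives
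\begin{align*}
[J(F),\langle\varphi(b)\rangle]&=\langle[F,\varphi(b)]\rangle,\\
(1-J(F)^2)\langle\varphi(b)\rangle&=\langle(1-F^2)\varphi(b)\rangle,\\
J(F)\langle T_\xi\rangle-(-1)^{|\xi|+|a|}\langle T_\xi\rangle J(F_2)
&=\langle FT_\xi-(-1)^{|\xi|}T_\xi F_2\rangle,\\
J(N)\langle\varphi(b)\rangle&=\langle N\varphi(b)\rangle .
\end{align*}
Here the negative part $N$ of $[F_1\hot1,F]$ is invariant, and $J(N)$ is the negative
part of $[J(F_1)\hot1,J(F)]$. Now $\langle T\rangle$ is compact whenever $T$ is, by
Lemma~\ref{lem:crossed}(b) (applied to $E_2\oplus E$ for the third line). This proves (a)
and (b).

For (c), let $\gamma$ be the homotopy. By Lemma~\ref{lem:crossed}(c), $J(\gamma_1)$ and
$J(\gamma_2)$ are the images of $J(\gamma)$ under the ends of the continuous path of
homomorphisms $J(\ev_t):J(B'[0,1])\To J(B')$.
\end{proof}

\section{The harmonic oscillator}

Put $\chi(t)=t(1+t^2)^{-1/2}$. All our estimates come from the following formula.

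\begin{lem}\label{lem:res}
Let $P,P'$ be self-adjoint operators on Hilbert spaces, and put
$R_\pm=(P\pm i\sqrt{1+\sigma^2})^{-1}$ and $R'_\pm=(P'\pm i\sqrt{1+\sigma^2})^{-1}$. Let
$\sD\subset\operatorname{dom}P'$ be a dense subspace preserved by all $R'_\pm$, and let
$T$ be a bounded operator with $T\sD\subset\operatorname{dom}P$. Put $Z=PT-TP'$. Then, on
$\sD$,
\begin{equation}\label{eq:res}
\chi(P)T-T\chi(P')=-\frac1\pi\int_0^\infty\sum_\pm R_\pm ZR'_\pm\,d\sigma .
\end{equation}
If $Z$ is bounded and all $R_\pm ZR'_\pm$ are compact, then~\eqref{eq:res} is compact. If
the data depend on a point of a second-countable locally compact space $Y$, if $Z$ is
uniformly bounded, and if all $R_\pm ZR'_\pm$ lie in $C_0(Y;\cK)$, then so
does~\eqref{eq:res}.
\end{lem}

\begin{proof}
By the spectral theorem, $\chi(P)=\frac1\pi\int_0^\infty(R_++R_-)\,d\sigma$ strongly, and
similarly for $P'$. On $\sD$ we have $R_\pm T-TR'_\pm=-R_\pm ZR'_\pm$, whence the formula.
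The rest follows by dominated convergence from
$\|R_\pm ZR'_\pm\|\le\|Z\|(1+\sigma^2)^{-1}$.
\end{proof}

Let $e_1,\dots,e_n$ be the standard basis of $W$. Let $\Lambda=\Lambda^\ast\CC^n$, graded
by parity, and let $\varepsilon_j$ be exterior multiplication by $e_j$. The operators
\[
c_j=\varepsilon_j+\varepsilon_j^\ast,\qquad d_j=\varepsilon_j-\varepsilon_j^\ast
\]
anticommute pairwise and satisfy $c_j^2=1$, $d_j^2=-1$. We write $c(w)=\sum w_jc_j$. On
the Schwartz space $\sS$ of $H=L^2(W;\Lambda)$, with variable $v$, define
\[
C=c(v),\qquad D=\sum_jd_j\partial_j,\qquad Q=C+D .
\]
These operators are odd, symmetric and $O(n)$-invariant. They are ``real'' for complex
conjugation. The operators $C$ and $D$ are essentially self-adjoint, $C$ being a
multiplication operator and $D$ the Fourier transform of one.

\begin{lem}\label{lem:osc}
\textup{(a)} The operator $Q$ is essentially self-adjoint. Its resolvents are compact and
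preserve $\sS$, and its kernel is spanned by the even, ``real'', invariant vector
$e^{-|v|^2/2}\cdot1$.

\textup{(b)} Put $F=\chi(Q)$. Then $[\chi(C),F]$ and $[\chi(D),F]$ have compact negative
parts.
\end{lem}

\begin{proof}
(a) Since $d_jc_j=2\varepsilon_j\varepsilon_j^\ast-1$, we have
\[
Q^2=-\Delta+|v|^2-n+2\sum_j\varepsilon_j\varepsilon_j^\ast .
\]
On the Hermite function of multi-index $m$ times a form of degree $k$, this is the scalar
$2|m|+2k$. The eigenspaces are finite-dimensional and preserved by $Q$, and $\sS$ consists
of the Hermite series with rapidly decreasing coefficients. All the assertions follow.

(b) Let $T=\chi(C)=c(v)(1+|v|^2)^{-1/2}$. It preserves $\sS$, and
\[
QT+TQ=2C\chi(C)+Z_0,\qquad
Z_0=\sum_{j,k}d_jc_k\,\partial_j\Bigl(\frac{v_k}{\sqrt{1+|v|^2}}\Bigr).
\]
The first term is positive and $Z_0$ is bounded. Apply~\eqref{eq:res} with $P=Q$ and
$P'=-Q$, so that $R'_\pm=-R_\pm^\ast$. As quadratic forms on $\sS$,
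\[
FT+TF=\frac1\pi\int_0^\infty\sum_\pm R_\pm(QT+TQ)R_\pm^\ast\,d\sigma
\ \ge\ \frac1\pi\int_0^\infty\sum_\pm R_\pm Z_0R_\pm^\ast\,d\sigma .
\]
The last operator is compact by (a). So $[T,F]$ is positive modulo compacts, and its
negative part is compact.

The Fourier transform turns $D$ into $\sum v_j(id_j)$ and $C$ into
$\sum(ic_j)\partial_j$. The operators $id_j,ic_j$ satisfy the same relations as
$c_j,d_j$, so the same argument applies to $T=\chi(D)$.
\end{proof}

\begin{lem}\label{lem:unit}
For any $O(n)$-algebra $B$, the invariant cycles
$\iota^\pm_B=(H\hot B,1\hot\id,\pm F\hot1)$ satisfy $[J(\iota^\pm_B)]=1_{J(B)}$.
\end{lem}

\begin{proof}
The operator $F-\sgn Q$ is compact, where $\sgn0=0$. So the segment from $F$ to $\sgn Q$
gives an invariant homotopy. Splitting off $\ker Q$, the final cycle is the sum of
$(B,\id,0)$ and a cycle whose operator has square $1$ and graded-commutes with $B$. The
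functor $J$ sends the former to the unit and the latter to a degenerate cycle.
\end{proof}

\section{Bott periodicity}

Write $\Cl=\Cl(W)$, and let $d$ be its representation $e_j\mapsto d_j$ on $\Lambda$. For a
Hilbert space $L$, the Hilbert $\Cl$-module $L\hot\Cl$ is itself a Hilbert space, by means
of the trace of $\Cl$. As $\Cl$ is finite-dimensional, the two notions of compactness
agree for $\Cl$-linear operators.

The \emph{Dirac cycle}, from $C_0(W)$ to $\Cl$, is
\[
\alpha=\bigl(L^2(W)\otimes\Cl,\ \text{multiplication},\ F_\alpha=\chi(D_0)\bigr),\qquad
D_0=\sum_j\partial_j\otimes e_j .
\]
It is a cycle. Indeed, for $f\in C_c^\infty(W)$, Rellich's lemma shows that
$(1-F_\alpha^2)f=(1-\Delta)^{-1}f$ is compact. It shows too that $[D_0,f]R_\pm$ is compact
for the resolvents $R_\pm$ of $D_0$, so $[F_\alpha,f]$ is compact by Lemma~\ref{lem:res}.

The \emph{Bott cycle}, from $\Cl$ to $C_0(W)$, is
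\[
\beta=\bigl(C_0(W;\Lambda),\ d,\ F_\beta\bigr),\qquad F_\beta(w)=-\chi(c(w)).
\]
It is a cycle because $F_\beta$ anticommutes with the $d_j$ and
$1-F_\beta(w)^2=(1+|w|^2)^{-1}$. Both cycles are invariant. We denote their modules by
$E_\alpha$ and $E_\beta$.

\begin{thm}\label{thm:Bott}
The classes of $J(\alpha)$ and $J(\beta)$ are mutually inverse $\KKR$-equivalences between
$J(C_0(W))$ and $J(\Cl)$.
\end{thm}

\begin{proof}
\emph{The product of $\alpha$ and $\beta$.} On $C_0(W;H)$ consider the constant operator
$F$ and, for $0\le t\le1$, the representation of $C_0(W)$ given by
\[
\varphi_t(f)(w)=\text{multiplication by the function }v\mapsto f(w+tv).
\]
The operator $\varphi_t(f)(w)$ is bounded by $\|f\|$ and strongly continuous in $(w,t)$.
It tends strongly to $0$ as $w\to\infty$, uniformly in $t$. Hence
\begin{equation}\label{eq:decay}
\bigl((w,t)\mapsto\varphi_t(f)(w)\,k\bigr)\in C_0(W\times[0,1];\cK(H))
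\qquad\text{for all }k\in\cK(H).
\end{equation}
This applies to $k=1-F^2$. For $f\in C_c^\infty(W)$ we have
$[Q,\varphi_t(f)]=t\sum d_j\varphi_t(\partial_jf)$. So~\eqref{eq:decay}, with $k$ a
resolvent of $Q$, and Lemma~\ref{lem:res} show that $[F,\varphi_t(f)]$ lies in
$C_0(W\times[0,1];\cK(H))$ as well. Thus $\gamma_t=(C_0(W;H),\varphi_t,F)$ is an invariant
homotopy, and $\gamma_0=\iota^+_{C_0(W)}$.

We claim that $\gamma_1$ is a product of $\alpha$ and $\beta$. Identify
$E_\alpha\hot_dE_\beta$ with $C_0(W;H)$ by the equivariant unitary
\[
(h\otimes a)\hot\eta\longmapsto\bigl(w\mapsto h(\,\cdot+w)\,d(a)\eta(w)\bigr).
\]
The action of $C_0(W)$ becomes $\varphi_1$. The operator $F_\alpha\hot1$ becomes the
constant $\chi(D)$, because $D$ commutes with translations. Condition (P) therefore
follows from Lemma~\ref{lem:osc}(b) and~\eqref{eq:decay}.

For (C), let $\xi=h\otimes a$ with $h\in C_c^\infty(W)$ and $a$ homogeneous. Then $T_\xi$
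is the family of maps $T_\xi(w):\Lambda\To H$,
$\omega\mapsto h(\,\cdot+w)d(a)\omega$. Put $P'(w)=-(-1)^{|a|}c(w)$. Since
$d(a)P'(w)=-c(w)d(a)$ and $c(v)+c(w)=c(v+w)$, we get
\[
Z(w)\omega:=\bigl(QT_\xi(w)-T_\xi(w)P'(w)\bigr)\omega
=\bigl(Q(h\,d(a)\omega)\bigr)(\,\cdot+w).
\]
So $Z(w)$ is bounded and norm-continuous in $w$. The resolvents of $P'(w)$ are continuous
in $w$ and have norm at most $(1+|w|^2)^{-1/2}$. By Lemma~\ref{lem:res},
\[
FT_\xi-(-1)^{|\xi|}T_\xi F_\beta\in C_0(W;\Hom(\Lambda,H))=\cK(E_\beta,C_0(W;H)).
\]
This proves the claim. Proposition~\ref{pro:J} and Lemma~\ref{lem:unit} now give
$[J(\alpha)]\otimes[J(\beta)]=[J(\gamma_1)]=[J(\gamma_0)]=1$.

\smallskip
\emph{The product of $\beta$ and $\alpha$.} Identify $E_\beta\hot_{C_0(W)}E_\alpha$ with
$H\hot\Cl$ by $\eta\hot(h\otimes a)\mapsto h\eta\hot a$. We write operators on $H$ for
their tensor products with $1$, and put $d_j'=1\hot e_j$. Then $e_j\in\Cl$ acts on the
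left by $d_j$, and $F_\beta\hot1=-\chi(C)$. Let
\[
Q'=-C+\sum_jd_j'\partial_j,\qquad\Theta=\exp\Bigl(\frac\pi4\sum_jd_jd_j'\Bigr).
\]
The operator $\Theta$ is an even, ``real'', invariant unitary commuting with the $c_j$.
From $(d_jd_j')^2=-1$ we obtain
\[
\Theta d_j\Theta^\ast=d_j',\qquad\Theta d_j'\Theta^\ast=-d_j,\qquad
\Theta Q'\Theta^\ast=-Q .
\]
Hence $\gamma'=(H\hot\Cl,d,\chi(Q'))$ is an invariant cycle, and $\Theta$ is an
isomorphism from $\gamma'$ to $\iota^-_{\Cl}$.

We claim that $\gamma'$ is a product of $\beta$ and $\alpha$. Condition (P) follows from
Lemma~\ref{lem:osc}(b), since
\[
[F_\beta\hot1,\chi(Q')]=\Theta^\ast[\chi(C),F]\Theta .
\]
For (C), let $\eta\in C_c^\infty(W;\Lambda)$ be homogeneous. On Schwartz functions,
\[
Q'T_\eta-(-1)^{|\eta|}T_\eta D_0=-T_{C\eta}+\sum_jd_j'T_{\partial_j\eta},
\]
which is bounded. As $Q'$ has compact resolvent, Lemma~\ref{lem:res} shows that
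$\chi(Q')T_\eta-(-1)^{|\eta|}T_\eta F_\alpha$ is compact. Therefore
$[J(\beta)]\otimes[J(\alpha)]=[J(\iota^-_{\Cl})]=1$.
\end{proof}

\section{Thom isomorphism in twisted groupoid $K$-theory}

We first recall the notion of orientation used in~\cite{M}. In ``real'' local frames, $V$
and its $\cG$-action are described by a ``real'' $O(p+q)$-valued cocycle $\mathfrak c$.
The class $w_1(V)$ is that of $\det\mathfrak c$. The class $w_2(V)$ is that of the
circle-valued cocycle measuring the failure of local ``real'' $\pin^c(p+q)$-lifts of
$\mathfrak c$ to satisfy the cocycle identity. The bundle is \emph{$\KR$-oriented} when
both classes vanish.

In that case we may refine the cover and change the frames by a coordinate reflection
where necessary, so that $\det\mathfrak c=1$. We may then multiply the lifts by
circle-valued functions so that they form a cocycle. Thus, as in~\cite{M}, an orientation
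amounts to a ``real'' principal $\spin^c(p+q)$-bundle $\widetilde\FF\To X$ with a
$\cG$-action and an identification
\[
V=\widetilde\FF\times_{\spin^c(p+q)}\RR^{p,q}.
\]
Here $\spin^c(p+q)$ is a group of even unitaries of $\Cl_{p,q}$. It carries the induced
involution and acts on $\RR^{p,q}\subset\Cl_{p,q}$ by conjugation.

\begin{thm}[Moutuou~\cite{M}]\label{thm:Thom}
Let $\cG\rightrightarrows X$ be a locally compact, Hausdorff, second-countable ``real''
groupoid with a ``real'' Haar system. Let $\pi:V\To X$ be a ``real'' Euclidean vector
bundle of type $p-q$ over $\cG$, and let $\cA$ be a ``real'' graded Dixmier--Douady bundle
over $\cG$. The Kasparov product with $[J(\alpha)]$ is a canonical isomorphism
\begin{equation}\label{eq:Thom1}
\KR^\ast_{\pi^\ast\cA}((\pi^\ast\cG)^\bullet)\cong\KR^\ast_{\cA+\Cl(V)}(\cG^\bullet).
\end{equation}
If $V$ is $\KR$-oriented, the orientation determines an isomorphism
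\begin{equation}\label{eq:Thom2}
\KR^\ast_{\pi^\ast\cA}((\pi^\ast\cG)^\bullet)\cong\KR^{\ast-p+q}_\cA(\cG^\bullet).
\end{equation}
\end{thm}

\begin{proof}
The map $[u,w]\mapsto u(w)$ identifies $\FF(V)\times_{O(n)}W$ with $V$, respecting the
actions and the involutions. Hence $\Cl^\sharp=\Cl(V)\hot_X\cA$, and $J(\Cl)$ is the
algebra defining the right-hand side of~\eqref{eq:Thom1}.

Similarly, the fibre of $C_0(W)^\sharp$ at $x$ is $C_0(V_x;\cA_x)$. The convolution
algebra of compactly supported sections over $\pi^\ast\cG$ with coefficients in
$\pi^\ast\cA$ is therefore a dense subalgebra of $J(C_0(W))$. Evaluating the
kernel~\eqref{eq:kernel} at $v\in V_x$ gives the corresponding kernel for $\pi^\ast\cG$ at
the unit $v$. So the reduced norms agree, and
$J(C_0(W))=\pi^\ast\cA\rtimes_r\pi^\ast\cG$. Now~\eqref{eq:Thom1} follows from
Theorem~\ref{thm:Bott}. No choice enters the definition of $J(\alpha)$.

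Suppose that $V$ is $\KR$-oriented. Let $\spin^c(p+q)$ act on $\Cl_{p,q}$ by left
multiplication, and put
\[
S=\widetilde\FF\times_{\spin^c(p+q)}\Cl_{p,q},\qquad
\langle[z,a],[z,b]\rangle=a^\ast b .
\]
This is a ``real'' graded $\cG$-bundle of full Hilbert $\Cl_{p,q}$-modules. Its bundle of
compact operators is associated to the conjugation action on $\Cl_{p,q}$, so it is
$\Cl(V)$. By Lemma~\ref{lem:crossed}(b), $(S\hot_X\cA)\rtimes_r\cG$ is a Morita
equivalence between $J(\Cl)$ and
\[
(\Cl_{p,q}\hot\cA)\rtimes_r\cG=\Cl_{p,q}\hot(\cA\rtimes_r\cG).
\]
Together with~\eqref{eq:shift}, this gives
\[
\KR^\ast_{\cA+\Cl(V)}(\cG^\bullet)\cong\KR_{-\ast+p-q}(\cA\rtimes_r\cG)
=\KR^{\ast-p+q}_\cA(\cG^\bullet),
\]
and~\eqref{eq:Thom2} follows from~\eqref{eq:Thom1}.
\end{proof}

\end{document}
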